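# Group colouring can be easier than list colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král', Pangrác and Voss, and independently Voigt, conjectured that the list chromatic number of a graph is at most its group chromatic number. We show that the conjecture fails for every value k ≥ 3 of the group chromatic number, and that for large k it fails by a constant factor. This holds even if non-abelian groups are allowed. We also prove two counting theorems. The first completes the proof of the conjecture of DeVos, Langhede, Mohar and Šámal on exponentially many flows in 3-edge-connected graphs. The second gives 60·3^{(n−3)/2} ℤ₅-colourings, and as many 5-list-colourings, for every planar graph on n vertices.

## 1. Introduction

Graphs are finite, and simple except in Theorem 3. Let Γ be a finite group. A *Γ-labelling* of G assigns an element φ(u,v) ∈ Γ to each ordered pair of adjacent vertices, with φ(v,u) = φ(u,v)⁻¹. A *colouring* of the labelled graph is a map c: V(G) → Γ with c(v) ≠ φ(u,v)c(u) on every edge. The graph is *Γ-colourable* if every Γ-labelling has a colouring. For abelian groups this notion is due to Jaeger, Linial, Payan and Tarsi [9].

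The *group chromatic number* χ_g(G) is the least k such that G is Γ-colourable for every abelian group of order at least k. We write χ_ℓ(G) for the list chromatic number.

Langhede and Thomassen [11] begin with the prevailing belief that group colouring is more difficult than list colouring. Its precise form dates from 2005.

**Conjecture** (Král', Pangrác and Voss [10]; independently Voigt, see [10, 12]). *Every graph satisfies χ_ℓ(G) ≤ χ_g(G).*

Three related conjectures have since been proposed.

- If G is Γ-colourable for some abelian group of order k, then G is k-choosable [12].
- The Alon–Tarsi number of G, which is at least χ_ℓ(G), is at most χ_g(G) [4].
- A family of graphs with exponentially many ℤ_k-colourings has exponentially many k-list-colourings [11].

The minimum degree bound of [10] gives χ_ℓ ≤ (2+o(1)) χ_g ln χ_g. To my knowledge, no graph with χ_ℓ > χ_g was known. Our main result is that the conjecture is false even asymptotically.

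**Theorem 1.** *There is an absolute constant ε > 0 with the following property. For every sufficiently large k, some graph G is Γ-colourable for every group Γ of order at least k, abelian or not, and satisfies χ_ℓ(G) ≥ (1+ε)k.*

The proof gives ε = 10⁻²¹, which we have not optimised. A simpler construction covers all k ≥ 3.

**Theorem 2.** *For every k ≥ 3, some graph is Γ-colourable for every group Γ of order at least k but is not k-choosable.*

The range is best possible, since graphs with χ_g ≤ 2 are forests. Theorem 2 refutes the three related conjectures as well. For the third, take t disjoint copies of the graph. Every ℤ_k-labelling then has at least k^t colourings, while some k-list assignment has none.

We next turn to counting. Langhede and Thomassen [11] proved that every ℤ₅-labelling of a planar graph on n vertices has at least 2^{n/9} colourings. By duality, this counts flows avoiding prescribed values in 3-edge-connected planar graphs.

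In arbitrary 3-edge-connected graphs, such flows exist for every abelian group of order at least 6 [9]. DeVos, Langhede, Mohar and Šámal [5, Conjecture 1.10] conjectured that there are always exponentially many. They proved this for all groups except ℤ₆ and ℤ₇. For ℤ₆ they obtained 2^{√ℓ/log ℓ} flows, where ℓ = |E|−|V| ≥ 11. We settle both remaining cases.

**Theorem 3.** *Let G be an oriented 3-edge-connected multigraph with n ≥ 2 vertices, and let r = |E(G)|−n+1, so that r > n/2. For every φ: E(G) → Γ, the number of Γ-flows f with f(e) ≠ φ(e) on every edge is at least 2^{3r/10} if Γ = ℤ₆, and at least 7^{r/2} if Γ = ℤ₇.*

For planar graphs, Bosek, Grytczuk, Gutowski, Serra and Zając [4] improved the bound 2^{n/9} of [11], and Thomassen's identical bound for lists [15], to 5^{n/4} ≈ 1.495ⁿ. This is the best previous bound I know for either problem. We raise the base to √3 ≈ 1.732.

**Theorem 4.** *A planar graph on n ≥ 3 vertices has at least 60·3^{(n−3)/2} colourings for every ℤ₅-labelling, and at least that many for every assignment of lists of size 5.*

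For ordinary 5-colourings the sharp bound is 60·2^{n−3} [3]. We do not settle Thomassen's question [15] of whether that bound holds for lists. Theorem 4 also does not cover correspondence colouring. There an exponential bound was proved in [13] and improved to 2^{n/7} in [6].

**Notation.** Put σ_{uv}(x) = φ(u,v)x. Colour x at u *forbids* colour σ_{uv}(x) at v. A triangle uvw is *flat* if σ_{vw}σ_{uv} = σ_{uw}; this does not depend on the order of its vertices. Distinct translations disagree everywhere, so:

> **(F)** If uvw is not flat, then σ_{vw}σ_{uv}(x) ≠ σ_{uw}(x) for every x ∈ Γ.

This is the property singled out in [11, Proposition 2] as distinguishing group colouring from correspondence colouring.

## 2. Proof of Theorem 2

We use the standard greedy argument for degree-sized lists (compare [7]).

**Lemma 5.** *Let R be a labelled cycle or a labelled clique on at least two vertices. Give each vertex x a set A(x) ⊆ Γ with |A(x)| ≥ deg_R(x). If R has no colouring from these sets, then |A(x)| = deg_R(x) for all x, and σ_{xy}(A(x)) = A(y) for all edges xy.*

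*Proof.* Suppose that in a connected graph all sets have size at least the degree, and the set at y is larger. Then the graph can be coloured greedily in order of decreasing distance from y. This gives the first assertion.

If α ∈ A(x) and σ_{xy}(α) ∉ A(y), colour x with α and apply the same observation to the connected graph R−x. Hence σ_{xy}(A(x)) ⊆ A(y), and equality follows by symmetry. ∎

### The graph

Let R = K_k if k ≥ 4, and R = C₅ if k = 3. Thus R is (k−1)-regular, has at least four vertices, and is not (k−1)-colourable. Put

$$N=k^3-3k^2+5k-4.$$

The graph G consists of a vertex z and k disjoint *branches*. Each branch contains the following.

- Three pairwise nonadjacent *terminals* u₁, u₂, u₃.
- For each pair i < j, a *link*. This is a clique on k−1 vertices, all adjacent to z. One of its vertices is adjacent to u_i, and the other k−2 are adjacent to u_j.
- N *tests*. Each is a copy of R in which three vertices are adjacent to u₁, u₂, u₃ respectively, and all other vertices are adjacent to z.

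### G is not k-choosable

Take disjoint colour sets {ζ₁,…,ζ_k}, U = {1,…,k+1} and S, where |S| = k−1. Give z the list {ζ₁,…,ζ_k}. In branch t, give u_i the list U∖{i}, and give every vertex of the link for i, j the list (U∖{i,j}) ∪ {ζ_t}.

By inclusion–exclusion, the terminals can receive three distinct colours in exactly

$$k^3-3k(k-1)+2(k-2)=N$$

ways. Assign one test to each such triple (α₁,α₂,α₃). In that test, give the neighbour of u_i the list S ∪ {α_i}, and give the other vertices the list S ∪ {ζ_t}.

Suppose z receives ζ_t, and consider branch t. If two terminals have the same colour, their link has only k−2 colours for its k−1 vertices. Otherwise the test assigned to their triple must be coloured from S. Both are impossible.

### G is Γ-colourable when |Γ| ≥ k

The vertices in links and tests have degree k, and the other vertices form an independent set. So greedy colouring works if |Γ| > k. Let |Γ| = k, colour z arbitrarily, and consider one branch.

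**Each test excludes at most one triple of terminal colours.** Once the terminals are coloured, every test vertex has exactly k−1 available colours. If the test cannot be coloured, Lemma 5 shows that the available set at a neighbour of z determines all the other available sets. These determine the triple.

**Each link excludes only pairs in a set M_{ij}, obtained from {(α, τ_{ij}(α)) : α ∈ Γ} by deleting one pair, where τ_{ij} is a left translation.** Let x and y be link vertices adjacent to u_i and u_j respectively. Let A(x) and A(y) be their sets of k−1 colours not forbidden by z.

Suppose the colours (α,β) at (u_i,u_j) do not extend to the link. Let α′ and β′ be the colours they forbid at x and y. By Lemma 5, α′ ∈ A(x), β′ ∈ A(y), and

$$\sigma_{xy}(A(x)\setminus\{\alpha'\})=A(y)\setminus\{\beta'\}.$$

If σ_{xy}(A(x)) = A(y), then β′ = σ_{xy}(α′). So β is a fixed translate of α, and the condition α′ ∈ A(x) rules out one value of α. Otherwise the displayed set equals σ_{xy}(A(x)) ∩ A(y), which determines (α,β). In either case a suitable M_{ij} exists.

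**At least N+1 triples avoid all three sets M_{ij}.** Each M_{ij} excludes k(k−1) triples, and any two of these sets of triples share at least k−2 members.

If τ₂₃τ₁₂ ≠ τ₁₃, then no triple is excluded three times. The number of surviving triples is therefore at least

$$k^3-3k(k-1)+3(k-2)=N+k-2\ge N+1.$$

If τ₂₃τ₁₂ = τ₁₃, rename the colours at u₂ and u₃ so that all τ_{ij} are the identity. Then M_{ij} = {(α,α) : α ≠ μ_{ij}} for some colour μ_{ij}. All triples of distinct colours survive. For each pair i, j, so do the k−1 triples in which u_i and u_j have colour μ_{ij} and the third terminal does not. This gives

$$k(k-1)(k-2)+3(k-1)=N+1$$

surviving triples.

The N tests cannot exclude all the surviving triples. So every branch can be coloured. ∎

## 3. Proof of Theorem 1

The previous graph has chromatic number k and is k-degenerate, so its gap is exactly one. A larger gap needs a different construction.

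### 3.1 The graph

Fix δ = 10⁻⁵ and M = 10¹⁴. Let m be sufficiently large, and put

$$a=Mm,\qquad s=a-m+1,\qquad g=\lfloor\delta m/8\rfloor.$$

Take disjoint sets V₁,…,V₄ of size m and P₁,…,P₄ of size s. Let H be the union of the four cliques

$$Q_i=P_i\cup\bigcup_{j\ne i}V_j\qquad(1\le i\le4).$$

The *centre* V₁ ∪ … ∪ V₄ is also a clique. There are no edges between different sets P_i.

Let G consist of an independent set S of 2a vertices and (3a)^{2a} disjoint copies of H. In each copy, join all vertices of P₁ ∪ … ∪ P₄ to all of S.

**G is not 3a-choosable.** Give the vertices of S pairwise disjoint lists of size 3a, and index the copies of H by the colourings f of S. Let C₁,…,C₄ be disjoint sets of a new colours each. In the copy indexed by f, give the vertices of P_i the list C_i ∪ f(S), and give the vertices of V_j the list ⋃_{i≠j} C_i.

If S is coloured by f, this copy must be coloured from C₁ ∪ … ∪ C₄. A colour of C_i is available only on the clique Q_i, so it is used at most once. But there are 4a colours and 4m+4s = 4a+4 vertices.

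The rest of the section proves the following.

**Proposition 6.** *Let Γ have order q ≥ 3a−g. Fix a Γ-labelling of H, and sets A_p ⊆ Γ of size a−g for all p ∈ P₁ ∪ … ∪ P₄. Then H has a colouring with c(p) ∈ A_p for all such p.*

This implies Theorem 1. After S is coloured arbitrarily, each p has at least q−2a ≥ a−g available colours. So G is Γ-colourable whenever |Γ| ≥ k_m := 3Mm−⌊δm/8⌋, while χ_ℓ(G) > 3Mm. Given a large k, choose the largest m with k_m ≤ k. Then

$$\frac{3Mm}{k}\longrightarrow\Big(1-\frac{\delta}{24M}\Big)^{-1}>1+10^{-21}.$$

To prove the proposition, first suppose q > 3a+m+2. Colour each P_i greedily, using a−g ≥ s. Then colour the centre greedily; its vertices have degree 3a+m+2. We may therefore assume q ≤ 3a+m+2. Put ρ = (a−g)/q. Then

$$3/10\le\rho\le1/3,\qquad m/q\le 1/(2M).$$

Here is the plan. A random colouring of the centre removes about m colours from each A_p and leaves about s−g, slightly too few for the clique P_i. We colour the centre four vertices at a time. Each step either removes fewer colours than a random choice would, or makes the remaining lists within P_i differ from one another. Either gain helps to colour P_i.

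### 3.2 Colouring four central vertices

Pairs (p,p′) in P_i are ordered, and p = p′ is allowed. We put σ_{pp} = id and regard a degenerate triangle vpp as flat. Call (p,p′) *far* if

$$|\sigma_{pp'}(A_p)\setminus A_{p'}|\ge6m,$$

and *near* otherwise.

Fix v_j ∈ V_j for j = 1,…,4. For c = (c₁,…,c₄) ∈ Γ⁴ and p ∈ P_i, let

$$R_c(p)=\{\sigma_{v_jp}(c_j):j\ne i\}$$

be the set of colours that c forbids at p. Put loss_c(p) = |R_c(p) ∩ A_p|, and

$$\operatorname{credit}_c(p,p')=\begin{cases}3&\text{if }(p,p')\text{ is far},\\ |\{x\in R_c(p)\cap A_p:\sigma_{pp'}(x)\notin R_c(p')\}|&\text{if it is near}.\end{cases}$$

Finally, define

$$\operatorname{cost}_i(c)=\frac1{s^2}\sum_{p,p'\in P_i}\Big(\operatorname{loss}_c(p)-\tfrac1{12}\operatorname{credit}_c(p,p')\Big)\in[-\tfrac14,3].$$

Call a distribution on Γ⁴ *admissible* if both of the following hold.

- Each coordinate takes each value with probability at most 2/q.
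- The probability that c is not a colouring of the labelled clique v₁v₂v₃v₄ is at most 6/q.

If all coordinates are uniform, each expected cost is at most 3ρ ≤ 1. The key step is to beat this for all four sets P_i at once.

**Lemma 7.** *Some admissible distribution has 𝔼 cost_i ≤ 1−δ for i = 1,…,4.*

*Proof.* Suppose not. The admissible distributions form a nonempty compact convex set. By the minimax theorem, there are y₁,…,y₄ ≥ 0 with sum 1 such that every admissible distribution satisfies

$$\sum_i y_i\,\mathbb E\operatorname{cost}_i>1-\delta.\tag{1}$$

Call a pair (p,p′) in P_i *regular* if it is near and all three triangles v_jpp′ with j ≠ i are flat. Let η_i be the proportion of pairs in P_i that are not regular. For distinct i, j, l, let θ_{ijl} be the proportion of p ∈ P_i for which pv_jv_l is not flat. We test (1) on three kinds of distribution.

*Independent colours.* Choose c uniformly from Γ⁴; this is admissible. Suppose (p,p′) is near and v_jpp′ is not flat. The colour x = σ_{v_jp}(c_j) lies in A_p with probability ρ. By (F), v_j does not forbid σ_{pp′}(x) at p′. The other two central neighbours forbid it with probability at most 2/q.

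Far pairs have credit 3, so every irregular pair has expected credit at least ρ−2/q ≥ 1/4. Thus 𝔼 cost_i ≤ 1−η_i/48, and (1) gives

$$\sum_i y_i\eta_i<48\delta.\tag{2}$$

*Colliding colours.* Fix distinct i, j, l. Choose p′ ∈ P_i and c ∈ Γ⁴ uniformly and independently. If p′v_jv_l is not flat, replace c_l by σ_{p′v_l}σ_{v_jp′}(c_j). Then v_j and v_l forbid the same colour at p′, and by (F) their own colours do not conflict. All coordinates remain uniform, and each edge of v₁v₂v₃v₄ is violated with probability at most 1/q. So the distribution is admissible.

If the replacement was made and (p,p′) is regular, then v_j and v_l also forbid the same colour at p. For a uniform p ∈ P_i, these two conditions hold with probability at least θ_{ijl}−η_i. Given p and p′, the common forbidden colour lies in A_p with probability ρ. Hence

$$\mathbb E\operatorname{cost}_i\le1-\rho(\theta_{ijl}-\eta_i),$$

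and the other expected costs are at most 1. By (1) and (2),

$$y_i\theta_{ijl}<48\delta+\delta/\rho<52\delta.\tag{3}$$

*One biased colour.* For functions on Γ, use the norm ‖f‖² = q⁻¹∑_x f(x)². For i ≠ j, let b_{ij}(x) be the proportion of p ∈ P_i with σ_{v_jp}(x) ∈ A_p. The function

$$X_j(x)=\sum_{i\ne j}y_i(b_{ij}(x)-\rho)$$

has mean zero and absolute value at most 1. Choose c_j = x with probability (1−X_j(x))/q, and choose the other coordinates independently and uniformly. This is admissible, and

$$\sum_i y_i\,\mathbb E\operatorname{cost}_i\le3\rho+\sum_l\mathbb E X_l(c_l)=3\rho-\|X_j\|^2.$$

By (1),

$$\|X_j\|^2<\delta.\tag{4}$$

*The contradiction.* Choose p_i ∈ P_i independently and uniformly. For i ≠ j, put B_{ij} = σ_{p_iv_j}(A_{p_i}), and let

$$Y_j=\sum_{i\ne j}y_i(\mathbf 1_{B_{ij}}-\rho).$$

For fixed x, the random variable Y_j(x) has mean X_j(x) and variance ∑_{i≠j} y_i² b_{ij}(x)(1−b_{ij}(x)). Moreover,

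$$\frac1q\sum_x b_{ij}(x)(1-b_{ij}(x))=\frac1{qs^2}\sum_{p,p'\in P_i}|\sigma_{pv_j}(A_p)\setminus\sigma_{p'v_j}(A_{p'})|\le\eta_i+\frac{6m}q,$$

because the set difference has size less than 6m for a regular pair. By (2) and (4),

$$\mathbb E\|Y_j\|^2\le49\delta+3/M<1/1200\qquad\text{for every }j.\tag{5}$$

Suppose first that some y_i ≤ 1/40. Choose h with y_h ≥ 1/4, and let j, l be the other two indices. At least a third of Γ lies outside B_{hj} ∪ B_{lj}. On that part, Y_j ≤ y_i−ρy_h ≤ −1/20. So ‖Y_j‖² ≥ 1/1200 always, contradicting (5).

Hence all y_i > 1/40, and (3) gives θ_{ijl} < 2080δ. With probability at least 1−12·2080δ > 1/2, all twelve triangles p_iv_jv_l are flat.

Assume this event occurs. Each triangle on v₁,…,v₄ is then flat too. Indeed, if it omits v_i, its three maps are σ_{v_jv_l} = σ_{p_iv_l}σ_{v_jp_i}, and their composition around the triangle is the identity. We may thus rename the colours at v₂, v₃, v₄ so that all maps σ_{v_jv_l} are the identity. Renaming preserves the norms ‖Y_j‖.

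Now B_{ij} is a set B_i independent of j. Put F_i = y_i(**1**_{B_i}−ρ) and F = ∑F_i. Then Y_j = F−F_j, so

$$\sum_j\|Y_j\|^2=2\|F\|^2+\sum_j\|F_j\|^2\ge\rho(1-\rho)\sum_jy_j^2>\frac1{20}.$$

Therefore 𝔼∑_j‖Y_j‖² > 1/40, again contradicting (5). ∎

### 3.3 Colouring the centre

Given lists L(p) on P_i, call a colour x ∈ L(p′) *harmless to p* if σ_{p′p}(x) ∉ L(p).

**Lemma 8.** *The centre has a colouring with the following property. Let L(p) be the set of colours of A_p that remain available. For every pair (p,p′) in every P_i, there is a set W(p,p′) ⊆ L(p′) of at most 3m colours harmless to p, such that*

$$\frac1{s^2}\sum_{p,p'\in P_i}\Big(|L(p)|+\tfrac1{12}|W(p,p')|\Big)\ge s+\frac{\delta m}4\qquad(1\le i\le4).\tag{6}$$

*Proof.* Partition the centre into m quadruples, each meeting every V_j, and colour them in turn. For each quadruple use the distribution of Lemma 7, conditioned on there being no conflict within the quadruple or with earlier central vertices.

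The excluded event has probability at most 6/q + 4·4m·2/q ≤ 19/M. So, given any history, each coordinate takes each value with probability at most 3/q, and

$$\mathbb E\operatorname{cost}_i\le1-\delta+62/M.$$

Let L_t(p) ⊆ A_p be the available set after t rounds. For a far pair, put d_t(p,p′) = 3t. For a near pair, let d_t(p,p′) be the size of

$$D_t=\{x\in A_p\setminus L_t(p):\sigma_{pp'}(x)\in L_t(p')\}.$$

In both cases 0 ≤ d_t ≤ 3t and |d_t−d_{t−1}| ≤ 3. Define

$$\Phi_i(t)=\frac1{s^2}\sum_{p,p'\in P_i}\Big(|L_t(p)|+\tfrac1{12}d_t(p,p')\Big).$$

Condition on the first t−1 rounds, and let c be the colouring chosen in round t. Clearly |L_t(p)| ≥ |L_{t−1}(p)| − loss_c(p). We claim that for each pair, with probability at least 1−108/M,

$$d_t(p,p')-d_{t-1}(p,p')\ge\operatorname{credit}_c(p,p').\tag{7}$$

For far pairs this always holds. For a near pair, let Z consist of those x ∈ A_p for which x ∉ L_{t−1}(p) or σ_{pp′}(x) ∉ L_{t−1}(p′). Then D_{t−1} ⊆ Z and |Z| ≤ 3m+6m+3m = 12m.

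Except with probability at most 6·12m·3/q ≤ 108/M, the set R_c(p) misses Z and the set R_c(p′) misses σ_{pp′}(Z). In that case D_{t−1} ⊆ D_t, and every colour counted by the credit belongs to D_t∖D_{t−1}. This proves the claim.

When (7) fails, it fails by at most 6. Consequently,

$$\mathbb E[\Phi_i(t)-\Phi_i(t-1)\mid\text{history}]\ge-1+\delta-\frac{62+54}{M}\ge-1+\frac{3\delta}4.$$

The increments have absolute value at most 4, and Φ_i(0) = a−g. By Azuma's inequality, when m is large there is an outcome in which, for all four i,

$$\Phi_i(m)\ge a-g-m+\delta m/2\ge s+\delta m/4.$$

Take L = L_m. It remains to find d_m(p,p′) harmless colours for each pair. For a near pair, take σ_{pp′}(D_m). For a far pair, A_{p′}∖σ_{pp′}(A_p) has at least 6m elements, since |A_p| = |A_{p′}|. At least 3m of them remain in L(p′), and we take 3m of those. ∎

### 3.4 Colouring the cliques P_i

Fix the colouring from Lemma 8, and let P = P_i. Each p ∈ P has lost at most 3m colours, so

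$$s-3m\le|L(p)|\le s+3m.$$

Order P uniformly at random. Colour its first h = ⌊s/2⌋ vertices in turn, each with a uniformly random available colour. At each step there are between s/3 and 6s/5 choices.

Let T be the set of uncoloured vertices. For p ∈ T, let w(p) count the coloured vertices p′ whose colour lies in W(p,p′). Put

$$Y(p)=|L(p)|+w(p)-s\ge-3m.$$

At least |L(p)|−h+w(p) = |T|+Y(p) colours remain available at p. If at least 3m vertices of T have Y(p) ≥ 0, we can therefore colour T greedily with these vertices last. We show that this happens for some outcome.

Fix the order, a vertex p′ among the first h, and a colour x ∈ L(p′). Given any history, each earlier vertex forbids x at p′ with probability at most 3/s. Thus x is still available when p′ is reached with probability at least (1−3/s)^{s/2} ≥ 1/5. So p′ receives x with probability at least 1/(6s).

Let p\* be the last vertex in the order. It is uniform on P. Given p\*, every other vertex is among the first h with probability h/(s−1) ≥ 1/2. Also W(p,p) = ∅. Hence

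$$\mathbb E[w(p^*)\mid p^*=p]\ge\frac1{12s}\sum_{p'\in P}|W(p,p')|.$$

By (6), 𝔼Y(p\*) ≥ δm/4.

Given the order and any history, each coloured vertex contributes to w(p\*) with probability at most 9m/s. So w(p\*) is stochastically dominated by a binomial variable with mean at most 9m/2. It follows that 𝔼[w(p\*)²] ≤ 25m², and so 𝔼[Y(p\*)²] ≤ (5m+3m)². By Cauchy–Schwarz,

$$\Pr(Y(p^*)>0)\ge\frac{(\delta m/4)^2}{64m^2}=(\delta/32)^2.$$

Given the coloured vertices and their colours, p\* is uniform on T. The expected number of p ∈ T with Y(p) > 0 is therefore at least

$$(\delta/32)^2\,s/2\ge(\delta/32)^2(M-1)m/2>3m.$$

So P can be coloured. There are no edges between the four cliques P_i, so this proves Proposition 6 and Theorem 1. ∎

## 4. Proof of Theorem 3

We use two published results.

- **[9]** If G is 3-edge-connected and Γ is abelian of order at least 6, then for every φ: E(G) → Γ some Γ-flow differs from φ on every edge.
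- **[2]** Let p be prime. If a polynomial of degree at most d over 𝔽_p is nonzero at some point of 𝔽_p^r, then it is nonzero at no fewer than p^{r−d/(p−1)} points.

The second result was applied to group colourings in [4].

Let m = |E(G)|, and let N be the number of flows to be counted. Since 2m ≥ 3n, we have m ≤ 3r. The 𝔽_p-flows form a vector space of dimension r, and each edge value is a linear function on this space.

For Γ = ℤ₇, apply the two results to ∏_e(f(e)−φ(e)). This gives N ≥ 7^{r−m/6} ≥ 7^{r/2}.

Now let Γ = ℤ₆ ≅ ℤ₂×ℤ₃, and fix one flow f avoiding φ. For t = 1, 2, 3, let E_t be the set of edges with f(e)−φ(e) = ±t, and let m_t = |E_t|. Then m₁+m₂+m₃ = m. We vary f in three ways.

1. **Add a flow with values in {0, ±1}.** At least 2^{r−m₁} even subgraphs avoid E₁. Each is the support of an integer flow with nonzero values ±1. Adding this flow to f still avoids φ, since f−φ ∈ {2,3,4} on its support. Thus N ≥ 2^{r−m₁}.

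2. **Keep the ℤ₂-coordinate.** It already differs from that of φ on E₁ ∪ E₃. The ℤ₃-coordinate may be replaced by any ℤ₃-flow that differs from that of φ on E₂. This is the nonvanishing of a polynomial of degree at most m₂, and f supplies one solution. Thus N ≥ 3^{r−m₂/2}.

3. **Keep the ℤ₃-coordinate.** In the same way, the ℤ₂-coordinate is constrained only on E₃. Thus N ≥ 2^{r−m₃}.

Together these give

$$2\log_2N+2\log_3N\ge(r-m_1)+(2r-m_2)+(r-m_3)=4r-m\ge r.$$

Since 2+2log₃2 < 10/3, we obtain N ≥ 2^{3r/10}. ∎

## 5. Proof of Theorem 4

Let 𝔽 be a field. Orient G, choose sets L(v) ⊆ 𝔽 of size 5, and fix φ: E(G) → 𝔽. Let Ω be the set of points of ∏_v L(v) at which

$$P^\varphi=\prod_{uv\in E(G)}(x_v-x_u-\varphi(uv))$$

is nonzero. We prove |Ω| ≥ 60·3^{(n−3)/2}. Taking 𝔽 = 𝔽₅ gives the group statement. Taking 𝔽 = ℚ and φ = 0 gives the list statement.

By adding edges, we may assume that G is a triangulation. Let P_G = ∏_{uv}(x_v−x_u), and let I be the ideal generated by all x_v⁵.

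The next lemma is due to Zhu [16] over ℚ and to Bosek et al. [4] over arbitrary fields. We include a short proof following Thomassen's induction [14].

**Lemma 9.** *P_G ∉ I.*

*Proof.* Let D be a near-triangulation with outer edge e = v₁v₂. Let I_D be generated by x_{v₁}, x_{v₂}, the cubes of the other outer variables, and the fifth powers of the inner variables. We show by induction that P_{D−e} ∉ I_D. The lemma follows by taking D = G and multiplying a surviving monomial by x_{v₁}.

The claim is clear for a triangle. Suppose the outer cycle has a chord e′, splitting D into D₁ containing e and D₂. Induction gives monomials μ₁ of P_{D₁−e} and μ₂ of P_{D₂−e′}. The monomial μ₂ uses only variables outside D₁ and has the full degree of P_{D₂−e′}. So the coefficient of μ₁μ₂ in P_{D−e} is the product of the two coefficients. Also μ₁μ₂ ∉ I_D.

Otherwise let v ≠ v₂ be the other outer neighbour of v₁. Its neighbours are v₁, some inner vertices u₁,…,u_t, and an outer vertex w. Put Q = P_{D−v−e} and U = ∏x_{u_i}. The u_i are outer vertices of D−v, so induction gives QU² ∉ I_D.

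Modulo x_{v₁}, the coefficients of x_v and x_v² in P_{D−e} are ±Qx_wU and ±Q(U+x_wU′), for some polynomial U′. If P_{D−e} ∈ I_D, both coefficients lie in I_D. Then so does

$$U\cdot Q(U+x_wU')-U'\cdot Qx_wU=QU^2,$$

a contradiction. ∎

We now count standard monomials, as in the footprint bound (see [8]). Define a homogeneous ideal and its quotient by

$$J=\{f:fP_G\in I\},\qquad B=\mathbb F[x_v:v\in V(G)]/J.$$

**We have |Ω| ≥ dim B.** If a nonzero polynomial f vanishes on Ω, then fP^φ vanishes on ∏L(v). By the Combinatorial Nullstellensatz [1], every monomial of maximum degree in fP^φ is divisible by some x_v⁵. So the top homogeneous part of f lies in J. Hence monomials that are linearly independent in B are linearly independent as functions on Ω.

**B is nonzero in degree n+6.** By Lemma 9, P_G contains a monomial ∏x_v^{d_v} with all d_v ≤ 4. Then ∏x_v^{4−d_v} ∉ J, and this monomial has degree 4n−(3n−6) = n+6.

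**Every triangle gives a cubic relation in B.** Let h_d be the complete homogeneous symmetric polynomial of degree d. We have

$$(x-y)h_4(x,y)=x^5-y^5,$$

$$(x-y)(x-z)(y-z)h_3(x,y,z)=x^5(y-z)-y^5(x-z)+z^5(x-y).$$

So h₄(x_u,x_v) ∈ J for each edge uv, and h₃(x_u,x_v,x_w) ∈ J for each triangle uvw.

List the faces so that each face after the first shares an edge with an earlier one. Number the vertices 1,…,n in order of first appearance. Then 12 is an edge, and each i ≥ 3 forms a triangle with two earlier vertices. For the lexicographic order with x_n > … > x₁, the initial ideal of J therefore contains

$$x_1^5,\quad x_2^4,\quad x_3^3,\ \dots,\ x_n^3.$$

The monomials outside this initial ideal form a basis of B and are closed under taking divisors. One of them, ∏x_i^{e_i}, has degree n+6. It satisfies e₁ ≤ 4, e₂ ≤ 3, and e_i ≤ 2 for i ≥ 3. In these ranges,

$$e_1+1\ge5\cdot3^{(e_1-4)/2},\qquad e_2+1\ge4\cdot3^{(e_2-3)/2},\qquad e_i+1\ge3^{e_i/2}.$$

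Counting its divisors gives

$$|\Omega|\ge\dim B\ge\prod_i(e_i+1)\ge20\cdot3^{(n-1)/2}=60\cdot3^{(n-3)/2}.\qquad∎$$

## 6. An open question

Let F(k) be the largest list chromatic number of a graph with group chromatic number at most k. The conjecture asserted F(k) = k. By Theorem 1 and [10], for large k,

$$(1+\varepsilon)k\le F(k)\le(2+o(1))k\ln k.$$

It remains open whether F(k) = O(k).
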